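\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,noabbrev]{cleveref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\G}{\Gamma}

\title[Monotonicity of Jacobi Lebesgue constants]
{Szeg\H{o}'s Monotonicity Problem for Jacobi Lebesgue Constants\\
and the Gibbs Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lebesgue constants of Fourier--Jacobi series increase
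with the degree.  For all \(\alpha,\beta>-1\) with
\(\alpha+\beta\ge-1\), the constants at the endpoint \(x=1\) satisfy
\[
1=\Lambda_0^{(\alpha,\beta)}<\Lambda_1^{(\alpha,\beta)}
<\Lambda_2^{(\alpha,\beta)}<\cdots.
\]
The Legendre case is Szeg\H{o}'s conjecture, proved by Qu and Wong.
An exact inverse moment expresses two consecutive kernels through one
real-zero product, and a Riccati comparison shows that the lobes of
this product cannot lean far in one direction.

It follows that the Lebesgue constants, and the norms of minimal
projections, increase strictly on every sphere and projective space.
We also show that every Gibbs extremum increases with the degree when
\(\beta\ge0\), and that for large degree its direction is decided by
the sign of \(\alpha+3\beta+1\).  Monotonicity of the constants fails
for \(\alpha=\beta\) close to \(-1\).
\end{abstract}

\maketitle

\section{Introduction}

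Gronwall \cite{Gronwall1912} proved that the Lebesgue constants of
trigonometric series, studied by Fej\'er \cite{Fejer1910}, increase
with the degree.  Szeg\H{o} \cite{Szego1921} then showed that their
differences are completely monotone.  For Jacobi series the growth of
the constants is well understood; see
\cite{FrenzenWong1986,Lorch1959,Rau1929}.  Their monotonicity has been
known only for special parameters.  The question is also geometric,
since the same numbers are the norms of the spectral projections on
spheres and projective spaces.

Let \(\alpha,\beta>-1\) and \(\sigma=\alpha+\beta+1\).  We use the
variable \(u=(1-x)/2\in[0,1]\) and the probability measure
\[
d\mu=w(u)\,du,\qquad
w(u)=\frac{u^\alpha(1-u)^\beta}{\mathrm B(\alpha+1,\beta+1)}.
\]
For \(k,n\in\N_0\), define
\begin{equation}\label{eq:def-K}
Y_k(u)=\frac{P_k^{(\alpha,\beta)}(1-2u)}{P_k^{(\alpha,\beta)}(1)},
\qquad
\frac1{\omega_k}=\int_0^1Y_k^2\,d\mu,
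\qquad
K_n=\sum_{k=0}^n\omega_kY_k.
\end{equation}
If \(S_nf\) denotes the \(n\)th partial sum of the Jacobi series of
\(f\), then \(S_nf(0)=\int fK_n\,d\mu\).  The Lebesgue constant at the
endpoint \(x=1\) is therefore
\begin{equation}\label{eq:def-Lambda}
\Lambda_n=\Lambda_n^{(\alpha,\beta)}=\int_0^1|K_n|\,d\mu.
\end{equation}
The trigonometric constants correspond to \(\alpha=\beta=-1/2\).

In 1926 Szeg\H{o} conjectured that the Legendre constants
\(\Lambda_n^{(0,0)}\) increase.  Qu and Wong \cite{QuWong1988} proved
this in 1988, using an asymptotic expansion with explicit error
bounds.  Recently Castillo and Hang \cite{CastilloHang2026} found a
short proof, based on comparing consecutive degrees at equal Pr\"ufer
phase.  They obtained increasing Lebesgue constants on the segment
\(\alpha=0\), \(-1/3\le\beta\le0\).  We know of no earlier result for
all degrees that covers an open set of parameters, or the spheres
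\(\mathbb S^d\) with \(d\ge3\).  Our main theorem settles the problem
on and above the line \(\alpha+\beta=-1\).

\begin{theorem}\label{thm:main}
Let \(\alpha,\beta>-1\) and \(\alpha+\beta\ge-1\).  Then
\[
\Lambda_n^{(\alpha,\beta)}<\Lambda_{n+1}^{(\alpha,\beta)}
\qquad\text{for every }n\in\N_0.
\]
\end{theorem}

The inequality holds separately between any two consecutive critical
points of \(Y_{n+1}\); see \Cref{prop:lobewise}.  Some restriction on
the parameters is needed, because \(\Lambda_2<\Lambda_1\) when
\(\alpha=\beta\) is close to \(-1\) (\Cref{prop:corner}).  We do not
assert that \(\alpha+\beta\ge-1\) is necessary.

Wherever the Jacobi product formula is positive, the endpoint constant
is the norm of the partial sum operator.  This gives the uniform form
of the result.

\begin{theorem}[Uniform Lebesgue constants]\label{thm:uniform}
Each of the following sequences is strictly increasing in
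\(n\in\N_0\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item The norm of \(S_n\) on \(C[0,1]\), provided that
\(\min\{\alpha,\beta\}\ge-1/2\) or \(\alpha+\beta\ge0\).
\item The norm on \(C(M)\) of the orthogonal projection onto the sum
\(\Pi_n\) of the first \(n+1\) Laplace eigenspaces, where \(M\) is a
compact symmetric space of rank one.  This number is also the least
norm of any projection of \(C(M)\) onto \(\Pi_n\).
\item The norm on \(C(\mathbb B^d)\) of the orthogonal projection onto
the polynomials of degree at most \(n\), for the weight
\((1-|x|^2)^{\kappa-1/2}\) on the closed unit ball, where \(d\ge2\) and
\(\kappa\ge0\).
\end{enumerate}
\end{theorem}

\paragraph{The Gibbs threshold.}
The function
\[
F_n(u)=\int_0^uK_n\,d\mu
\]
is the value at \(0\) of the \(n\)th partial sum of the indicator of
\([0,u]\).  Its interior extrema occur at the zeros
\(z_{1,n}<\dots<z_{n,n}\) of \(K_n\), which are simple and lie in
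\((0,1)\).  We call
\[
E_{j,n}=(-1)^{j-1}\bigl(F_n(z_{j,n})-1\bigr),\qquad1\le j\le n,
\]
the Gibbs extrema.  Since \(\Lambda_n\) is the total variation of
\(F_n\), and \(F_n(0)=0\), \(F_n(1)=1\),
\begin{equation}\label{eq:variation}
\Lambda_n=1+2\sum_{j=1}^nE_{j,n}.
\end{equation}

For \(\alpha=0\) the primitive is explicit:
\(1-F_n(u)=(1-u)^{\beta+1}P_n^{(0,\beta+1)}(1-2u)\).  When also
\(\beta=0\), the increase of \(E_{j,n}\) with \(n\) is a conjecture of
Askey, proved by Wong and Zhang \cite{WongZhang1994}.  The comparison
theorem of \cite{CastilloHang2026} extends it to \(\alpha=0\),
\(\beta\ge-1/3\), and leaves the optimal range for the extrema
undetermined.  The next result needs no formula for the primitive and
applies to every \(\alpha\).

\begin{theorem}[Gibbs threshold]\label{thm:gibbs}
Let \(\alpha,\beta>-1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\beta\ge0\), then \(E_{j,n}<E_{j,n+1}\) whenever
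\(1\le j\le n\).
\item If \(\alpha+3\beta+1\ne0\) and \(j\) is fixed, then
\(E_{j,n+1}-E_{j,n}\) has the sign of \(\alpha+3\beta+1\) for all
sufficiently large \(n\).
\end{enumerate}
\end{theorem}

Part~\textup{(ii)} shows that the bound \(\beta\ge-1/3\) on the line
\(\alpha=0\) cannot be lowered for the extrema.  It also shows that
\Cref{thm:main} cannot be proved term by term from
\eqref{eq:variation}.  When \(\alpha+\beta\ge-1\) and
\(\alpha+3\beta+1<0\), each term eventually decreases while the sum
increases.

\paragraph{Outline of the proof.}
The argument resembles Li's proof of the Koornwinder--Kostenko--Teschl
conjecture \cite{Li2026}.  There a weighted Jacobi function is treated
as a real-zero product, an exact inverse moment fixes its size, and the
differential equation orders its lobes.  Here we work with
\[
R(u)=\int_0^u(K_m-K_{m-1})\,d\mu,
\]
which is a finite-endpoint product of the kind considered in
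\cite[Section~5]{Li2026}.  The inverse moment is now linear:
\[
\int_0^1\frac{R(u)}u\,du=\frac1m+\frac1{m+\sigma}.
\]
It implies that both \(K_m\,d\mu\) and \(K_{m-1}\,d\mu\) are
combinations of \(R\,du/u\) and \(dR\).  The increment
\(\Lambda_m-\Lambda_{m-1}\) thus depends only on the shapes of the
lobes of \(R\), drawn in logarithmic coordinates.  In place of Sonin's
comparison between different lobes, we compare the two sides of one
lobe at equal height.

Two of the devices are classical.  Arches of solutions of
Sturm--Liouville equations are compared by Makai \cite{Makai1952}, and
extrema of consecutive partial sums are compared in Gronwall's work on
the Gibbs phenomenon \cite{GronwallGibbs1912}.  The proof of
\Cref{thm:main} uses only the Jacobi equation, orthogonality, and the
reality of the zeros.

\paragraph{Organization.}
The proof of \Cref{thm:main} occupies
\Cref{sec:prelim,sec:moment,sec:asymmetry,sec:completion}.
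The Gibbs extrema are treated in \Cref{sec:gibbs} and the uniform norms
in \Cref{sec:uniform}.  \Cref{sec:corner} contains the counterexample.

\section{Preliminaries and the lobes of the primitive}\label{sec:prelim}

Until the end of \Cref{sec:gibbs}, we fix \(m\ge1\) and write
\[
Y=Y_m,\qquad \omega=\omega_m,\qquad \lambda=m(m+\sigma).
\]
Since \(\sigma>-1\), the numbers \(m+\sigma\) and \(\lambda\) are
positive.  The polynomial \(Y\) has \(m\) simple zeros
\(0<\eta_1<\dots<\eta_m<1\) and satisfies
\begin{equation}\label{eq:jacobi}
\bigl(u(1-u)wY'\bigr)'=-\lambda wY,
\qquad Y(0)=1,\qquad Y'(0)=-\frac{\lambda}{\alpha+1};
\end{equation}
see \cite[Chapters~3 and~4]{Szego1975}.  Put
\begin{equation}\label{eq:def-RL}
R(u)=\omega\int_0^uY\,d\mu,
\qquad
L(u)=-\frac{(1-u)Y'(u)}{Y(u)},
\qquad
v(u)=\frac u{1-u}.
\end{equation}
Integration of \eqref{eq:jacobi} gives
\begin{equation}\label{eq:R-closed}
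R=-\frac\omega\lambda\,u(1-u)wY',
\qquad
R'=\omega wY,
\qquad
L=\frac{\lambda R}{uR'}.
\end{equation}

\begin{lemma}[Lobe geometry]\label{lem:geometry}
The function \(L\) has positive derivative away from its poles.  It
maps \([0,\eta_1)\) onto \([\lambda/(\alpha+1),\infty)\), each interval
\((\eta_j,\eta_{j+1})\) onto \(\R\), and \((\eta_m,1]\) onto
\((-\infty,0]\).

Let \(\xi_j\) be its zero in \((\eta_j,\eta_{j+1})\), and put
\(\xi_0=0\), \(\xi_m=1\).  Then
\begin{equation}\label{eq:product}
R(u)=C\,u^{\alpha+1}(1-u)^{\beta+1}
\prod_{j=1}^{m-1}\left(1-\frac u{\xi_j}\right),
\qquad C>0.
\end{equation}
On the lobe \([\xi_{j-1},\xi_j]\), \(1\le j\le m\), the function
\(|R|\) increases strictly from zero to \(M_j=|R(\eta_j)|\) and then
decreases strictly to zero.  Moreover, \(L>0\) on
\((\xi_{j-1},\eta_j)\), \(L<0\) on \((\eta_j,\xi_j)\), and
\(L(\xi_j)=0\).
\end{lemma}

\begin{proof}
The factorization \(Y=\prod_i(1-u/\eta_i)\) yields
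\[
L(u)=\sum_{i=1}^m\frac{1-u}{\eta_i-u},
\qquad
L'(u)=\sum_{i=1}^m\frac{1-\eta_i}{(\eta_i-u)^2}>0.
\]
Together with \(L(0)=\lambda/(\alpha+1)\) and \(L(1)=0\), this proves
all assertions about \(L\).  The points \(\xi_1,\dots,\xi_{m-1}\) are
the zeros of \(Y'\), and \(Y'(0)<0\).  Hence \eqref{eq:product} follows
from \eqref{eq:R-closed}.  Finally, \(R\) vanishes at both ends of each
lobe, while \(R'=\omega wY\) vanishes inside it only at \(\eta_j\).
\end{proof}

\begin{lemma}[Riccati equation]\label{lem:riccati}
On \((0,1)\), away from the zeros of \(Y\),
\begin{equation}\label{eq:riccati}
uL'=\lambda-(\alpha+1)L+vL(L+\beta).
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{eq:jacobi} by \(wY\) and put \(g=Y'/Y\).  This gives
\[
u(1-u)(g'+g^2)+\bigl((\alpha+1)(1-u)-(\beta+1)u\bigr)g+\lambda=0.
\]
With \(g=-L/(1-u)\), the equation becomes
\[
-uL'-vL+vL^2-(\alpha+1)L+(\beta+1)vL+\lambda=0,
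\]
which is \eqref{eq:riccati}.
\end{proof}

\section{The inverse moment and a level-set formula}\label{sec:moment}

We first recover the two kernels from their difference, and then write
the increment of the Lebesgue constant as an integral over heights.

\subsection{The inverse moment}

\begin{lemma}[Linear inverse moment]\label{lem:moment}
For every polynomial \(f\) of degree at most \(m-1\),
\begin{equation}\label{eq:moment}
\int_0^1f(u)\frac{R(u)}u\,du=\frac{2m+\sigma}{\lambda}\,f(0).
\end{equation}
\end{lemma}

\begin{proof}
Let \(p\) be a polynomial with primitive \(P\).  Since
\(R(0)=R(1)=0\),
\begin{equation}\label{eq:parts}
\int_0^1pR\,du=-\omega\int_0^1PY\,d\mu.
\end{equation}
For \(p=(f-f(0))/u\), the degree of \(P\) is less than \(m\), so the
right-hand side vanishes.  It therefore suffices to treat \(f=1\).

For \(p=(Y-1)/u\), the polynomial \(P-Y/m\) has degree less than \(m\).
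Thus \eqref{eq:parts} gives
\[
\int_0^1(Y-1)\frac Ru\,du=-\frac1m.
\]
The polynomial \(-(1-u)Y'-mY\) also has degree less than \(m\).  By
\eqref{eq:R-closed},
\[
\int_0^1Y\frac Ru\,du
=-\frac\omega\lambda\int_0^1(1-u)Y'Y\,d\mu=\frac m\lambda.
\]
Subtracting, we obtain
\(\int_0^1R\,du/u=m/\lambda+1/m=(2m+\sigma)/\lambda\).
\end{proof}

\begin{proposition}[Kernel identities]\label{prop:kernels}
On \((0,1)\), away from the zeros of \(Y\),
\begin{equation}\label{eq:kernels}
(2m+\sigma)K_{m-1}w=(L-m)R',
\qquad
(2m+\sigma)K_mw=(L+m+\sigma)R'.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:R-closed},
\[
(L-m)R'=\lambda\frac Ru-mR'=Nw,
\qquad
N=\omega\bigl(-(1-u)Y'-mY\bigr),
\]
and \(N\) is a polynomial of degree at most \(m-1\).  If \(f\) is any
such polynomial, then \(\int_0^1fR'\,du=0\) by orthogonality.  Hence
\Cref{lem:moment} gives
\[
\int_0^1fN\,d\mu=(2m+\sigma)f(0).
\]
The kernel \(K_{m-1}\) is the only polynomial of degree at most
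\(m-1\) that reproduces the value at zero in this way.  Therefore
\(N=(2m+\sigma)K_{m-1}\).  The second identity follows from
\((K_m-K_{m-1})w=R'\).
\end{proof}

\subsection{The level-set formula}

Fix a lobe \([\xi_{j-1},\xi_j]\).  For \(0<t<M_j\), let
\(u_-(t)<\eta_j<u_+(t)\) be its two points at which \(|R|=t\), and set
\begin{equation}\label{eq:def-ab}
a(t)=L(u_-(t))>0,\qquad b(t)=-L(u_+(t))>0.
\end{equation}
These functions are smooth.  By the last identity in
\eqref{eq:R-closed},
\begin{equation}\label{eq:slopes}
a=\lambda\frac{d\log u_-}{d\log t},
\qquad
b=-\lambda\frac{d\log u_+}{d\log t}.
\end{equation}
Thus \(b-a\) measures how the geometric mean of \(u_-\) and \(u_+\)
drifts with the height.  Define also
\[
\chi(l)=|l+m+\sigma|-|l-m|,\qquad l\in\R.
\]
This function equals \(2l+\sigma\) on \([-m-\sigma,m]\) and is constant
on either side of that interval.  In particular, it is nondecreasing.
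It satisfies \(\chi(-l)=-\chi(l-\sigma)\).

\begin{proposition}[Level-set formula]\label{prop:level}
For \(1\le j\le m\),
\begin{equation}\label{eq:level}
\int_{\xi_{j-1}}^{\xi_j}\bigl(|K_m|-|K_{m-1}|\bigr)\,d\mu
=\frac1{2m+\sigma}\int_0^{M_j}
\bigl(\chi(a(t))-\chi(b(t)-\sigma)\bigr)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:kernels}, the left-hand side equals
\[
\frac1{2m+\sigma}\int_{\xi_{j-1}}^{\xi_j}\chi(L)\,|R'|\,du.
\]
Substitute \(t=|R(u)|\) on each side of \(\eta_j\).  The left side of
the lobe contributes \(\chi(a(t))\), and the right side contributes
\(\chi(-b(t))=-\chi(b(t)-\sigma)\).
\end{proof}

\section{An asymmetry principle for the lobes}\label{sec:asymmetry}

In view of \eqref{eq:level}, we need an upper bound for \(b-a\).  The
bound below depends neither on the degree nor on \(\alpha\).  We prove
it at the peak and then carry it down the lobe by the Riccati equation.

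\begin{lemma}[Asymmetry at the peak]\label{lem:peak}
For all \(\alpha,\beta>-1\),
\begin{equation}\label{eq:peak}
\lim_{t\uparrow M_j}\bigl(b(t)-a(t)\bigr)
=\frac{2(\beta-1)}3-\frac{2(\alpha+2)}{3v(\eta_j)}<\beta.
\end{equation}
\end{lemma}

\begin{proof}
Regard \(s=\log|R|\) as a function of \(\tau=\log u\), and let a dot
denote \(d/d\tau\).  This function is analytic near
\(\tau_0=\log\eta_j\), and \(\dot s=\lambda/L\).  Equation
\eqref{eq:riccati} becomes
\[
\ddot s=-\dot s^2+(\alpha+1-\beta v)\dot s-\lambda v,
\qquad\text{where}\quad \dot v=v(1+v).
\]
Let \(s_i\) be the \(i\)th derivative of \(s\) at \(\tau_0\), and put
\(v_0=v(\eta_j)\).  Then \(s_1=0\), and the equation and its derivative
give
\begin{equation}\label{eq:s2s3}
s_2=-\lambda v_0,
\qquad
s_3=-\lambda v_0\bigl(\alpha+2+(1-\beta)v_0\bigr).
\end{equation}

Since \(s_2\ne0\), there is an analytic local coordinate \(h\) such
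that
\[
s=s_0+\frac{s_2}2h^2,
\qquad
\tau=\tau_0+h-\frac{s_3}{6s_2}h^2+O(h^3).
\]
The points \(u_\pm\) correspond to opposite values of \(h\).  Hence
\(\log(u_-u_+)\) is an analytic function of \(h^2\), and so of \(s\),
with
\[
\log(u_-u_+)=2\tau_0-\frac{2s_3}{3s_2^2}(s-s_0)
+O\bigl((s-s_0)^2\bigr).
\]
By \eqref{eq:slopes}, \(b-a\) tends to \(2\lambda s_3/(3s_2^2)\).
Inserting \eqref{eq:s2s3} gives the value in \eqref{eq:peak}.  It is
less than \(\beta\) because \(\alpha>-2\) and \(\beta>-2\).
\end{proof}

\begin{theorem}[Lobe asymmetry principle]\label{thm:asymmetry}
Let \(\alpha,\beta>-1\) and \(m\ge1\).  On every lobe,
\begin{equation}\label{eq:asymmetry}
b(t)-a(t)<\max\{\beta,0\},\qquad0<t<M_j.
\end{equation}
\end{theorem}

\begin{proof}
Write \(v_\pm=v(u_\pm)\), so that \(0<v_-<v_+\).  On either side of the
lobe, \(t\,d/dt=(L/\lambda)\,u\,d/du\).  Therefore \eqref{eq:riccati}
gives
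\begin{align*}
\lambda ta'&=\lambda a-(\alpha+1)a^2+v_-a^2(a+\beta),\\
\lambda tb'&=\lambda b+(\alpha+1)b^2+v_+b^2(b-\beta).
\end{align*}
For \(\Delta=b-a\), it follows that
\begin{equation}\label{eq:Delta}
\lambda t\Delta'
=\lambda\Delta+(\alpha+1)(a^2+b^2)
+v_+b^2(b-\beta)-v_-a^2(a+\beta).
\end{equation}

Put \(\delta=\max\{\beta,0\}\), and consider a height at which
\(\Delta\ge\delta\).  There \(b\ge a+\delta>\beta\), so
\(b^2(b-\beta)>0\).  Moreover,
\[
b^2(b-\beta)-a^2(a+\beta)=(\Delta-\beta)(a^2+b^2)+\Delta ab\ge0.
\]
Consequently,
\[
v_+b^2(b-\beta)>v_-b^2(b-\beta)\ge v_-a^2(a+\beta).
\]
The other two terms on the right of \eqref{eq:Delta} are nonnegative.
We have shown that \(\Delta'>0\) wherever \(\Delta\ge\delta\).

Suppose that \(\Delta(t_0)\ge\delta\) for some \(t_0\in(0,M_j)\).  Then
\(\Delta\) cannot return to the level \(\delta\) at a later height, and
it increases on \([t_0,M_j)\).  Its limit at \(M_j\) therefore exceeds
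\(\delta\ge\beta\).  This contradicts \Cref{lem:peak}.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

The hypothesis \(\alpha+\beta\ge-1\) enters only at this point.

\begin{proposition}[Monotonicity on each lobe]\label{prop:lobewise}
If \(\sigma\ge0\), then, for \(1\le j\le m\),
\[
\int_{\xi_{j-1}}^{\xi_j}|K_m|\,d\mu
>\int_{\xi_{j-1}}^{\xi_j}|K_{m-1}|\,d\mu.
\]
\end{proposition}

\begin{proof}
Since \(\sigma=\beta+(\alpha+1)>\beta\), we have
\(\sigma\ge\max\{\beta,0\}\).  By \Cref{thm:asymmetry},
\[
a(t)>b(t)-\sigma,\qquad0<t<M_j.
\]
As \(\chi\) is nondecreasing, the integrand on the right of
\eqref{eq:level} is nonnegative.

Because \(L(\xi_j)=0\), one has \(b(t)\to0\) as \(t\downarrow0\).  For
small \(t\), the number \(b(t)-\sigma\) thus lies in
\((-m-\sigma,m)\), where \(\chi\) is strictly increasing.  The
integrand is positive for these \(t\), and the assertion follows.
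\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Take \(m=n+1\) and sum \Cref{prop:lobewise} over \(1\le j\le m\).
\end{proof}

\section{The Gibbs extrema and their threshold}\label{sec:gibbs}

The main theorem compared the two sides of a peak of \(|R|\).  The
individual extrema require a comparison of the two sides of a zero.

By \Cref{lem:geometry}, the equation \(L=-m-\sigma\) has one solution
in each interval \((\eta_j,\xi_j)\), \(1\le j\le m\).  The equation
\(L=m\) has one solution in each \((\xi_j,\eta_{j+1})\),
\(1\le j\le m-1\).  By \eqref{eq:kernels} and a count of degrees, these
are all the zeros of \(K_m\) and \(K_{m-1}\), respectively.  Hence
\begin{equation}\label{eq:zeros}
\eta_j<z_{j,m}<\xi_j<z_{j,m-1}<\eta_{j+1},\qquad1\le j\le m-1.
\end{equation}

Fix such an index \(j\), and use \(l=L(u)\in\R\) as the coordinate on
\((\eta_j,\eta_{j+1})\).  Let \(r(l)\) and \(v_l\) be the values of
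\(|R|\) and \(v\) at the point with coordinate \(l\).  Then \(v_l\)
increases with \(l\), and \(r(l)/|l|=u|R'|/\lambda\) is smooth and
positive on \(\R\).  Put
\begin{equation}\label{eq:def-q}
\gamma=\frac{\alpha+1}\lambda,
\qquad
q(l)=1-\gamma l+\frac{v_l\,l(l+\beta)}\lambda.
\end{equation}
By \eqref{eq:riccati}, \(q=uL'/\lambda\).  Thus
\begin{equation}\label{eq:r-ode}
q(l)>0,
\qquad
\frac{r'(l)}{r(l)}=\frac1{l\,q(l)}\quad(l\ne0).
\end{equation}

\begin{lemma}[Increment of an extremum]\label{lem:increment}
For \(1\le j\le m-1\),
\begin{equation}\label{eq:increment}
(2m+\sigma)(E_{j,m}-E_{j,m-1})
=\int_0^{m+\sigma}r(-l)\,dl-\int_0^mr(l)\,dl.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:kernels} by parts.  The boundary terms vanish,
since \(R(\xi_j)=0\) and the other factor is zero at the other
endpoint.  We obtain
\begin{align*}
(2m+\sigma)\bigl(F_m(z_{j,m})-F_m(\xi_j)\bigr)
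&=\int_{z_{j,m}}^{\xi_j}RL'\,du,\\
(2m+\sigma)\bigl(F_{m-1}(z_{j,m-1})-F_{m-1}(\xi_j)\bigr)
&=-\int_{\xi_j}^{z_{j,m-1}}RL'\,du.
\end{align*}
Now \(F_m(\xi_j)-F_{m-1}(\xi_j)=R(\xi_j)=0\).  By \eqref{eq:product}
and \eqref{eq:zeros}, \(R\) has the sign \((-1)^{j-1}\) in the first
integral and \((-1)^j\) in the second.  Subtract the two identities,
multiply by \((-1)^{j-1}\), and substitute \(l=L(u)\).
\end{proof}

\begin{lemma}[Envelope across a zero]\label{lem:envelope}
Let \(\beta\ge0\).  For \(0<l\le m\), put \(l_*=l/(1-\gamma l)\).  Then
\(0<l_*\le m+\sigma\), and
\begin{equation}\label{eq:envelope}
r(-l_*)\ge(1-\gamma l)\,r(l).
\end{equation}
\end{lemma}

\begin{proof}
The condition \(\beta\ge0\) means that
\(\gamma\le\sigma/\lambda=1/m-1/(m+\sigma)\).  Hence
\(1/l-\gamma\ge1/(m+\sigma)\), which is the first assertion.  Note that
\[
1-\gamma l=\frac l{l_*},\qquad
1+\gamma l_*=\frac{l_*}l,\qquad
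\frac{dl_*}{dl}=\frac{l_*^2}{l^2}.
\]
Let \(\varepsilon\) be the value of \(v_l/\lambda\) at \(l=0\).  Since
\(v_l\) is positive and increasing and \(\beta\ge0\), definition
\eqref{eq:def-q} gives
\[
q(l)\ge\frac l{l_*}(1+\varepsilon ll_*),
\qquad
0<q(-l_*)\le\frac{l_*}l(1+\varepsilon ll_*).
\]
The function \(D(l)=\log r(-l_*)-\log r(l)\) tends to zero as
\(l\downarrow0\).  By \eqref{eq:r-ode},
\[
D'(l)=\frac{l_*}{l^2q(-l_*)}-\frac1{l\,q(l)}
\ge-\frac{l_*-l}{l^2(1+\varepsilon ll_*)}
\ge-\frac{\gamma}{1-\gamma l}.
\]
Integration gives \(D(l)\ge\log(1-\gamma l)\).
\end{proof}

\begin{proof}[Proof of \Cref{thm:gibbs}]
Put \(m=n+1\).  If \(\beta\ge0\), the substitution \(l\mapsto l_*\) and
\Cref{lem:envelope} give
\[
\int_0^{m+\sigma}r(-l)\,dl
\ge\int_0^m\frac{r(-l_*)}{(1-\gamma l)^2}\,dl
\ge\int_0^m\frac{r(l)}{1-\gamma l}\,dl
>\int_0^mr(l)\,dl.
\]
With \eqref{eq:increment}, this proves (i).

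For (ii), fix \(j\) and let \(m\to\infty\).  By
\cite[Theorem~8.1.2]{Szego1975}, \(\eta_{j+1}=O(m^{-2})\).  Hence
\(v_l=O(m^{-2})\) uniformly in \(l\).  Also \(\gamma=O(m^{-2})\).
Uniformly for \(-m-\sigma\le l\le m\), we therefore have
\(q(l)=1+O(m^{-1})\) and
\[
\frac d{dl}\log\frac{r(l)}{|l|}
=\frac{\gamma-v_l(l+\beta)/\lambda}{q(l)}
=\gamma+O(m^{-3}).
\]
It follows that \(r(l)=c_m|l|\bigl(1+\gamma l+O(m^{-2})\bigr)\) on this
interval, with \(c_m>0\).  The right-hand side of
\eqref{eq:increment} is then
\begin{multline*}
c_m\left(\frac{(m+\sigma)^2-m^2}2
-\gamma\,\frac{(m+\sigma)^3+m^3}3+O(1)\right)\\
=c_m\left(\frac{\alpha+3\beta+1}3\,m+O(1)\right).
\end{multline*}
This proves (ii).
\end{proof}

\section{Uniform norms on intervals, symmetric spaces, and balls}
\label{sec:uniform}

The three parts of \Cref{thm:uniform} rest on one standard positivity
argument, which we state once.

\begin{lemma}[Reduction to the endpoint]\label{lem:reduction}
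Let \(\rho\) be a probability measure of full support on a compact
metric space \(X\).  Let \(Z_k\), \(k\in\N_0\), be continuous kernels
with \(\int Z_k(x,y)\,d\rho(y)=\delta_{k0}\).  Suppose that there are
probability measures \(\nu_{x,y}\) on \([0,1]\) such that
\begin{equation}\label{eq:representation}
Z_k(x,y)=\omega_k\int_0^1Y_k\,d\nu_{x,y},\qquad k\in\N_0.
\end{equation}
Suppose also that, for some \(x_0\in X\), every \(\nu_{x_0,y}\) is a
point mass.  Then the operator with kernel \(Z_0+\dots+Z_n\) has norm
\(\Lambda_n^{(\alpha,\beta)}\) on \(C(X)\).
\end{lemma}

\begin{proof}
By the Weierstrass theorem, \(\nu_{x,y}\) depends weakly continuously
on \(y\).  For each \(x\), the probability measure
\(\int\nu_{x,y}\,d\rho(y)\) gives \(Y_k\) the integral \(\delta_{k0}\).
It therefore equals \(\mu\).  Hence
\[
\int_X\Bigl|\sum_{k=0}^nZ_k(x,y)\Bigr|\,d\rho(y)
\le\int_X\int_0^1|K_n|\,d\nu_{x,y}\,d\rho(y)=\Lambda_n,
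\]
with equality at \(x=x_0\).  The supremum of the left-hand side over
\(x\) is the operator norm.
\end{proof}

\begin{proof}[Proof of \Cref{thm:uniform}]
In each case we identify the norm with some
\(\Lambda_n^{(\alpha,\beta)}\) for which \(\alpha+\beta\ge-1\), and
apply \Cref{thm:main}.

(i) The reflection \(u\mapsto1-u\) interchanges the parameters, so we
may assume \(\alpha\ge\beta\).  Gasper's theorem \cite{Gasper1972}
states that if \(\alpha\ge\beta>-1\), and either \(\beta\ge-1/2\) or
\(\alpha+\beta\ge0\), then
\[
Y_k(x)Y_k(y)=\int_0^1Y_k\,d\nu_{x,y},\qquad x,y\in[0,1],
\]
with probability measures \(\nu_{x,y}\) independent of \(k\).  (At
\(\alpha=\beta=-1/2\) this is the product formula for cosines.)  Since
\(Y_k(0)=1\), the measure \(\nu_{0,y}\) is the point mass at \(y\).
Thus \Cref{lem:reduction} applies to
\(Z_k(x,y)=\omega_kY_k(x)Y_k(y)\).

(ii) Give \(M\) its invariant probability measure.  By the addition
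theorem \cite{Gine1975,Helgason1984}, the projection onto the \(k\)th
eigenspace has the kernel
\[
Z_k(x,y)=\omega_kY_k\left(\sin^2
\frac{\pi\operatorname{dist}(x,y)}{2\operatorname{diam}M}\right).
\]
The parameters are
\[
\begin{array}{c|ccccc}
M&\mathbb S^d&\mathbb{RP}^d&\mathbb{CP}^d&\mathbb{HP}^d&\mathbb{OP}^2\\
\hline
\alpha&d/2-1&d/2-1&d-1&2d-1&7\\
\beta&d/2-1&-1/2&0&1&3
\end{array}
\]
and are at least \(-1/2\) in every case.  This is
\eqref{eq:representation} with point masses.

Minimality follows from the averaging argument of \cite{Rudin1962}.
Averaging a projection onto \(\Pi_n\) over the isometry group gives an
equivariant projection of no larger norm.  The eigenspaces are
irreducible and pairwise inequivalent, so the averaged projection
annihilates all eigenspaces outside \(\Pi_n\).  It is therefore the
orthogonal projection.

(iii) Take \(\alpha=\beta=\kappa+d/2-1\), and normalize the weight to
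have mass one.  By Xu's formula \cite{Xu1999}, the reproducing kernel
of the orthogonal polynomials of exact degree \(k\) is
\[
Z_k(x,y)=\omega_k\int_{-1}^1
Y_k\left(\frac{1-\langle x,y\rangle
-t\sqrt{1-|x|^2}\sqrt{1-|y|^2}}2\right)d\pi_\kappa(t).
\]
Here \(\pi_\kappa\) is the probability measure with density
proportional to \((1-t^2)^{\kappa-1}\) if \(\kappa>0\), and
\(\pi_0=(\delta_{-1}+\delta_1)/2\).  The argument of \(Y_k\) lies in
\([0,1]\), and it does not depend on \(t\) when \(|x|=1\).  Hence
\Cref{lem:reduction} applies with any \(x_0\) on the boundary.
\end{proof}

\section{Failure near the corner}\label{sec:corner}

\begin{proposition}[A decreasing step]\label{prop:corner}
If \(\alpha=\beta=-1+\varepsilon\) and \(\varepsilon>0\) is
sufficiently small, then \(\Lambda_2<\Lambda_1\).
\end{proposition}

\begin{proof}
We return to the variable \(x=1-2u\).  Then
\(d\mu=c_\varepsilon(1-x^2)^{\varepsilon-1}dx\), where
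\(c_\varepsilon/\varepsilon\to1\) as \(\varepsilon\downarrow0\).  The
second and fourth moments are \(1/(1+2\varepsilon)\) and
\(3/((1+2\varepsilon)(3+2\varepsilon))\).  A direct computation gives
\[
K_1=-2\varepsilon+(1+2\varepsilon)(1+x),
\qquad
K_2=\varepsilon(1+2\varepsilon)+(1+x)\ell_\varepsilon(x),
\]
where
\[
\ell_\varepsilon(x)=(1+2\varepsilon)
\left(1-\frac{3+2\varepsilon}2(1-x)\right)
\longrightarrow\frac{3x-1}2.
\]
Since \(\int K_n\,d\mu=1\), we have
\(\Lambda_n=1+2\int(K_n)_-\,d\mu\), where \(f_-=\max\{-f,0\}\).

On the set \(1+x\le\varepsilon^2\), one has
\((K_1)_-\ge2\varepsilon-(1+2\varepsilon)\varepsilon^2\).  The measure
of this set is at least
\(c_\varepsilon2^{\varepsilon-1}\varepsilon^{2\varepsilon-1}\), which
tends to \(1/2\).  Hence
\[
\liminf_{\varepsilon\downarrow0}
\frac{\Lambda_1-1}{2\varepsilon}\ge1.
\]
On the other hand, \((K_2)_-\le(1+x)(\ell_\varepsilon)_-\), and
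\(\ell_\varepsilon>0\) on \([1/2,1]\) for small \(\varepsilon\).
Dominated convergence gives
\[
\limsup_{\varepsilon\downarrow0}\frac{\Lambda_2-1}{2\varepsilon}
\le\int_{-1}^{1/3}\frac{1-3x}{2(1-x)}\,dx=2-\log3<1.
\qedhere
\]
\end{proof}

\section{Discussion and open problems}

\Cref{thm:main} covers every parameter pair that arises from a compact
symmetric space of rank one, and the whole region in which the Jacobi
product formula is positive.  The line \(\alpha+\beta=-1\) is the exact
limit of our pointwise comparison.  On an interior lobe both \(a(t)\)
and \(b(t)\) tend to zero with \(t\), so the integrand in
\eqref{eq:level} tends to \(2\sigma\).  It therefore takes negative
values when \(\sigma<0\).  Formula \eqref{eq:level} and
\Cref{thm:asymmetry} remain valid in that case, but an integrated
estimate would be needed.  By \Cref{prop:corner}, monotonicity does not
hold throughout the triangle \(\alpha+\beta<-1\), and we do not
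determine the part on which it does.

For the Gibbs extrema, \Cref{thm:gibbs} shows that monotonicity for all
\(j\) and \(n\) holds when \(\beta\ge0\) and fails when
\(\alpha+3\beta+1<0\).  The parameters in between remain open, apart
from the segment treated in \cite{CastilloHang2026}.  It is also
natural to ask whether Szeg\H{o}'s complete monotonicity of the
trigonometric differences has a Jacobi counterpart.  The first case to
decide is the concavity of the Legendre constants.

\end{document}
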